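\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\V}{{\bf V}}
\newcommand{\bL}{{\bf L}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\Gen}{{\rm Gen}}
\newcommand{\Seq}{{\rm Seq}}
\newcommand{\lh}{\ell g}
\newcommand{\forces}{\Vdash}
\newcommand{\rest}{{\restriction}}
\newcommand{\conc}{{}^\frown}
\newcommand{\can}{{}^{\omega}2}
\newcommand{\baire}{{}^{\omega}\omega}
\newcommand{\bSig}{{\boldsymbol\Sigma}}
\newcommand{\bPi}{{\boldsymbol\Pi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
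\newtheorem{convention}[theorem]{Convention}
\newtheorem{problem}[theorem]{Problem}

\title{Preservation Without Absoluteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\it Abstract.}
Shelah proved, for Souslin c.c.c.\ ideals, that a nep forcing notion which
keeps the old Borel positive sets positive keeps all old positive sets
positive. His theorem assumes the first property also in forcing extensions of
the universe. We show that for category this assumption is superfluous: in
ZFC, a nep forcing notion which does not make the old reals meagre preserves
every non-meagre set. For measure it cannot be dropped. There is a
parameter-free, provably nep counterexample in $\bL$, and the corresponding
theorem on two-step iterations fails in ZFC. For Souslin proper forcing notions
we remove the assumption for measure too, and for every Souslin c.c.c.\ ideal
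whose forcing is $\baire$--bounding or adds a dominating real.

\section*{Annotated Content}

\noindent{\bf Section 0:\quad Introduction}\quad
We state the question and our three answers.
\smallskip

\noindent{\bf Section 1:\quad Basic definitions}\quad
We isolate a weak form of nep. It lets us move forced Borel statements from
$\V$ to Cohen extensions of countable models.
\smallskip

\noindent{\bf Section 2:\quad For category one universe is enough}\quad
An old real is split between two Cohen reals. This gives the theorems on
non-meagre and on unbounded sets, and a conclusion on iterations.
\smallskip

\noindent{\bf Section 3:\quad For measure one universe is not enough}\quad
We build nep forcing notions which make a prescribed set null and keep the old
reals non-null.
\smallskip

\noindent{\bf Section 4:\quad Souslin forcing notions behave better}\quad
We compute the complexity of the set of reals which can be forced out of a new
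small set, and draw positive conclusions.
\smallskip

\noindent{\bf Section 5:\quad Open problems}

\setcounter{section}{-1}
\section{Introduction}

Let $I$ be the meagre ideal, the null ideal, or more generally the ideal of a
Souslin c.c.c.\ forcing notion. We say that $\bP$ {\em preserves a little} if
$\forces_\bP B\cap\V\notin I$ for every Borel set $B\notin I$. We say that it
{\em preserves much} if $\forces_\bP X\notin I$ for every set $X\notin I$ from
$\V$. For category and for measure, by the zero--one law, preserving a little
just means that the set of old reals does not become small.

For arbitrary proper forcing notions the two properties can differ
\cite[7.10]{Sh630}. The main theorem of \cite[\S7]{Sh630} says that for nep
forcing notions a little implies much, with a proviso: $\bP$ has to preserve a
little also after small forcing (clauses (d)(ii) and (d)(iv) of Theorem 7.8
there). The proof uses the proviso in a Levy collapse extension.

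\begin{question}\label{q}
Is it enough that $\bP$ preserves a little in $\V$?
\end{question}

The answer depends on the ideal. In the next theorem all preservation
hypotheses refer to the one universe in which the forcing is done.

\begin{theorem}\label{main}\
\begin{enumerate}
\item[(A)] Let $\bP$ be nep, with arbitrary parameters. If $\bP$ does not make
the old reals meagre, then it preserves every non-meagre set. If $\bP$ adds no
dominating real, then it preserves every unbounded subset of $\baire$.
\item[(B)] For measure this is false. There is a parameter-free definition of a
forcing notion, nep provably in $\ZFC$, which in $\bL$ preserves a little but
not much. With a set of reals as a parameter, such a forcing notion exists
whenever {\rm CH} holds. In $\ZFC$ there is an iteration $\bP_0*\dot\bP_1$ of
two nep forcing notions, each preserving a little, which makes the old reals
null.
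\item[(C)] Let $\bP$ be Souslin proper and let $I$ be the ideal of a Souslin
c.c.c.\ forcing notion $\bQ$. If $\bQ$ is $\baire$--bounding (for example,
random forcing), or $\bQ$ adds a dominating real, or $\bP$ is
$\baire$--bounding, then a little implies much.
\end{enumerate}
\end{theorem}

So Question \ref{q} is settled for nep forcing notions and the two classical
ideals. For Souslin proper ones the answer is positive for the Cohen, random,
Hechler and amoeba ideals. We do not settle the Souslin proper case for every
ideal. Nor do we remove the proviso from clause $(\beta)$ of
\cite[7.8]{Sh630}, which concerns a given generic real over a countable model.
See \S5.
\medskip

\noindent{\bf History:}\qquad The category case of the theorem with the proviso
is due to Goldstern and Shelah \cite[XVIII, 3.11]{Shf}; see the exposition in
\cite[\S7]{Sch}. Kellner \cite{Ke06} simplified the proof of the general
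theorem, and Kellner and Shelah \cite{KS} applied it to iterations. Both papers
keep an absoluteness hypothesis. In Zapletal's theory \cite{Za} absoluteness is
supplied by large cardinals or by the definability of the ideal of the forcing,
and Schilhan's recent treatment \cite[\S4]{Sc} assumes that this ideal is
computed correctly by generic extensions of countable models. Unbounded sets
are treated in \cite[\S11]{Sh630}, with the proviso in Theorem 11.8(e).
Conclusions 7.15 and 11.10 of \cite{Sh630} leave the proviso tacit. Our results
show that the first needs it and the second does not.

Several tools are borrowed. Applying nep to generic extensions of elementary
submodels is Shelah's method. A pair of Cohen reals tied to a third real, and
the construction of a Cohen real below an unbounded one, appear in the proof of
\cite[11.8]{Sh630}. The forcing notions of \S3 are modelled on quotients by
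$\sigma$--ideals generated by closed sets, and Lemma \ref{fusion} adapts the
proof that those are proper \cite[\S4.1]{Za}. Reducing preservation to the
measurability of a definable set, as in \S4, is in the spirit of
\cite[Ch.~3]{Za}.
\medskip

\noindent{\bf Notation:}\qquad As in \cite{Sh630}, $p\le q$ means that $q$ is
the stronger condition. Names carry a dot. The cardinal $\chi$ is regular and
large, and $\bar N$ is the transitive collapse of a countable
$N\prec(\cH(\chi),\in)$. We write $\sigma\vartriangleleft\tau$ when $\sigma$ is
a proper initial segment of $\tau$. A {\em tree} is a non-empty set of finite
sequences, closed under initial segments and without maximal nodes.

\section{Basic definitions}

Fix a sufficiently large recursive fragment $\ZFC^*$ of set theory which holds
in the models $\cH(\chi)$ and in their Cohen extensions.

\begin{definition}\label{nep}
We consider definitions of forcing notions whose conditions are reals. The
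parameters are a real and a set of reals $\cT$.
\begin{enumerate}
\item A {\em candidate} is a countable transitive model $M$ of $\ZFC^*$
containing the real parameter, together with a set $\cT^M\in M$ such that
$\cT^M\subseteq\cT$.
\item $\bP$ is {\em nep} if:
\begin{enumerate}
\item[(a)] ``$p\in\bP$'' and ``$p\le q$'' are upward absolute from candidates
to larger candidates and to $\V$, and are absolute between $\V$ and
$\cH(\chi)$,
\item[(b)] for every candidate $M$ and $p\in\bP^M$, some $q\ge p$ forces that
$\dot G\cap\bP^M$ is a generic filter over $M$.
\end{enumerate}
If $\cT$ is not used, we say that $\bP$ is {\em nep with a real parameter}.
\item $\bP$ is {\em Souslin} if its set of conditions, its order and its
incompatibility relation are analytic. It is {\em Souslin proper} if in
addition (b) holds.
\end{enumerate}
\end{definition}

This is a special case of the notion in \cite{Sh630}, so it is the appropriate
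one for counterexamples. For the positive results of \S2 much less is needed.

\begin{definition}\label{weak}
A proper forcing notion $\bP$ is {\em weakly nep} if the following holds for
all large $\chi$ and club many countable $N\prec(\cH(\chi),\in)$. Identify
$\bP\cap N$ with its image in $\bar N$. There is in $\bar N$ a Cohen name for a
forcing notion including $\bP\cap N$ such that, whenever $g$ is Cohen generic
over $\bar N$ and $\bP'\in M=\bar N[g]$ is the value of this name, some map
$i:\bP'\to\bP$ satisfies:
\begin{enumerate}
\item[(a)] $i$ is the identity on $\bP\cap N$,
\item[(b)] for every $q\in\bP'$, some condition of $\bP$ forces that
$i^{-1}[\dot G]$ is a $\bP'$--generic filter over $M$ containing $q$.
\end{enumerate}
\end{definition}

\begin{fact}
Every nep forcing notion is weakly nep.
\end{fact}

\begin{proof}
Put $\cT^M=\cT\cap N$ and $\bP'=\bP^M$, and let $i$ be the identity.
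\end{proof}

The same applies to the general nep forcing notions of \cite{Sh630} and
\cite{Ke09}, which allow large parameters and non-transitive candidates. We
make the usual assumption that elementary submodels and their Cohen extensions
are candidates; $i$ is then the inverse of the transitive collapse.

\begin{definition}
A $\bP$--name $\dot f$ for a member of $\baire$ is {\em read above $p$} by
$\langle A_k,v_k:k<\omega\rangle$ if each $A_k\subseteq\bP$ is countable and
predense above $p$, and each $a\in A_k$ forces $\dot f\rest k=v_k(a)$. For a
set $H$ of conditions let
\[f^H=\bigcup\{v_k(a):k<\omega,\ a\in A_k\cap H\}.\]
\end{definition}

If $\bP$ is proper, every condition has an extension above which $\dot f$ is
read. In the situation of \ref{weak}, if the reading belongs to $N$, we use
$\dot f$ also for the $\bP'$--name of $f^H$, where $H$ is the generic filter.

\begin{lemma}\label{transfer}
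Assume that:
\begin{enumerate}
\item[(a)] $\bP,N,M,\bP'$ are as in \ref{weak},
\item[(b)] $\dot f$ is read above $p$, and $p$ and the reading belong to $N$,
\item[(c)] $B\subseteq\baire$ is a Borel set coded in $M$, and
$p\forces_\bP\dot f\in B$.
\end{enumerate}
Then $M\models$ ``$p\forces_{\bP'}\dot f\in B$''.
\end{lemma}

\begin{proof}
Otherwise some $q\ge p$ in $\bP'$ forces over $M$ that $f^H$ is not a member of
$B$. Take $G\subseteq\bP$ generic over $\V$ such that $H=i^{-1}[G]$ is a
generic filter over $M$ containing $q$. Then $p\in H$, so $p\in G$. Also
$A_k\cap H=A_k\cap G$ for every $k$. Hence $f^H=\dot f[G]\in B$. This
contradicts Borel absoluteness between $M[H]$ and $\V[G]$.
\end{proof}

\section{For category one universe is enough}

Suppose that an old real $y$ escapes a new small set. We split $y$ between two
Cohen reals in such a way that one of the two must escape as well. That one can
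then be moved into any given positive set. The following lemma is the part of
the argument which uses nep.

\begin{lemma}\label{two}
Assume that:
\begin{enumerate}
\item[(a)] $\bP$ is weakly nep and $\dot f$ is read above $p$,
\item[(b)] $Y\subseteq\baire$ is Borel and $p\forces\dot f\in Y$,
\item[(c)] ``$f$ covers $x$'' is a Borel relation between reals,
\item[(d)] $\bR$ is a countable atomless forcing notion, and
$\dot c_0,\dot c_1$ are $\bR$--names for reals,
\item[(e)] $N$ is as in \ref{weak} and contains all these objects,
\item[(f)] if $g\subseteq\bR$ is generic over $N$, then no $f\in Y$ covers both
$\dot c_0[g]$ and $\dot c_1[g]$.
\end{enumerate}
Then there are $u\in\bR$ and $j<2$ such that, for every $g\subseteq\bR$ generic
over $N$ with $u\in g$,
\[p\not\forces_\bP\mbox{``$\dot f$ covers $\dot c_j[g]$''}.\]
\end{lemma}

\begin{proof}
In $\bar N$ the forcing notion $\bR$ is equivalent to Cohen forcing. So
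\ref{weak} applies to $M=\bar N[g]$ for every generic $g\subseteq\bR$. Take
$H\in\V$ which is $\bP'$--generic over $M$ and contains $p$. By \ref{transfer}
we have $f^H\in Y$, so $f^H$ fails to cover one of the two reals. Thus for some
$j<2$,
\begin{enumerate}
\item[$(*)_j$] $M\models$ ``$p$ does not force in $\bP'$ that $\dot f$ covers
$\dot c_j[g]$''.
\end{enumerate}
By the forcing theorem for $\bR$ over $\bar N$, some $u\in\bR$ forces $(*)_j$
for one fixed $j$. If $u\in g$, apply \ref{transfer} to the set
$\{f:f\mbox{ covers }\dot c_j[g]\}$, which is Borel and coded in $M$.
\end{proof}

\begin{theorem}\label{cat}
Assume that $\bP$ is weakly nep, $X\subseteq\can$ is non-meagre, and $p$ forces
that $X$ is meagre. Then $p$ forces that $\can\cap\V$ is meagre.
\end{theorem}

\begin{proof}
We may close $X$ under finite changes, so $X$ is non-meagre in every non-empty
open set. Suppose that the conclusion fails, and increase $p$ so that it forces
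$\can\cap\V$ to be non-meagre. Fix a Borel coding of increasing sequences
$\langle F^f_n:n<\omega\rangle$ of closed sets by reals $f$. Say that $f$
covers $x$ if $x\in\bigcup_nF^f_n$. Let $p$ force that the sets $F^{\dot f}_n$
are nowhere dense and that $\dot f$ covers every member of $X$.

Consider sequences $y=\langle t_n:n<\omega\rangle$ of non-empty finite binary
strings, and put $\ell_n=\sum_{k<n}\lh(t_k)$. Call $y$ {\em right for $f$ at
$n$} if
\[[s\conc t_n]\cap F^f_n=\emptyset\quad\mbox{ for every }s\in{}^{\ell_n}2.\]
These sequences form a copy of the Baire space, which is homeomorphic in $\V$
to a co-countable subset of $\can$. So $p$ forces that the old ones are
non-meagre. If all $F^f_n$ are nowhere dense, then the $y$ which are right for
$f$ at infinitely many $n$ form a dense $G_\delta$ set. Hence, increasing $p$,
we can fix $y\in\V$ such that $p\forces\dot f\in Y$, where
\[Y=\{f:y\mbox{ is right for $f$ at infinitely many }n\}.\]
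We may also assume that $\dot f$ is read above $p$.

Let $\bR$ consist of the pairs $(s_0,s_1)\in{}^{\ell_n}2\times{}^{\ell_n}2$,
$n<\omega$, such that for every $k<n$ at least one of $s_0,s_1$ is a copy of
$t_k$ on the interval $[\ell_k,\ell_{k+1})$. Order $\bR$ by extension, and let
$\dot c_0,\dot c_1$ name the two generic reals.

Clause (f) of \ref{two} holds. [Why? If $y$ is right for $f$ at $n$, then one
of $c_0,c_1$ is outside $F^f_n$. So for $f\in Y$ one of them is outside
infinitely many $F^f_n$, and hence outside all of them.] Choose $N$, and let
$u=(u_0,u_1)$ and $j$ be given by \ref{two}. Choose $x\in X$ which extends
$u_j$ and is Cohen over $N$.
\begin{enumerate}
\item[$(\otimes)$] There is $g\subseteq\bR$ generic over $N$ with $u\in g$ and
$\dot c_j[g]=x$.
\end{enumerate}
[Why? Let $(s_0,s_1)\in\bR$ with $s_j\vartriangleleft x$, and let $D\in N$ be
dense in $\bR$. Any extension of $s_j$ of some length $\ell_m$ is the $j$-th
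coordinate of an extension of $(s_0,s_1)$: fill the other coordinate with the
strings $t_k$. So the $j$-th coordinates of the members of $D$ above
$(s_0,s_1)$ form a set in $N$ which is dense above $s_j$. One of them is an
initial segment of $x$. Starting from $u$, meet the dense sets of $N$ one at a
time in this way.]

By \ref{two}, $p$ does not force that $\dot f$ covers $x$. But $x\in X$, a
contradiction.
\end{proof}

\begin{theorem}\label{unb}
Assume that $\bP$ is weakly nep, $X\subseteq\baire$ is $\le^*$--unbounded, and
$p$ forces that $X$ is bounded. Then $p$ forces that $\baire\cap\V$ is bounded.
\end{theorem}

\begin{proof}
Let $p$ force that $\dot f$ bounds $X$. Replace each $x\in X$ by
$n\mapsto\max_{k\le n}x(k)$, and $\dot f$ by
$n\mapsto n+\max_{k\le n}\dot f(k)$. So the members of $X$ may be assumed
non-decreasing. If the conclusion fails, we can increase $p$ and fix $y\in\V$
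so that $p\forces y\not\le^*\dot f$ and $\dot f$ is read above $p$.

Let $Y=\{f:y\not\le^*f\}$, and say that $f$ covers $x$ if $x\le^*f$. Let $\bR$
consist of the pairs $(s_0,s_1)$ of finite non-decreasing sequences of equal
length such that $\max\{s_0(k),s_1(k)\}\ge y(k)$ for every $k<\lh(s_0)$. No
$f\in Y$ covers both generic reals. Choose $N$, and let $u,j$ be given by
\ref{two}. Choose $x\in X$ which is dominated by no member of $N$. It suffices
to find a generic $g\ni u$ with $\dot c_j[g]\le^*x$, since then $p$ forces that
$\dot f$ covers $\dot c_j[g]$.

To {\em pad} a condition means to lengthen its $j$-th coordinate by repeating
the last entry, while keeping the other coordinate above $y$ at the new places.
We may assume that $u_j$ is non-empty. Pad $u$ to a length $n_0$ such that
$x(n_0)$ is at least the last entry of $u_j$. Call an extension $(s_0,s_1)$ of
this condition {\em low} if $s_j(k)\le x(k)$ for $n_0\le k<\lh(s_j)$. Padding
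keeps a condition low.

Let $(s_0,s_1)$ be low and let $D\in N$ be dense. Working in $N$, for each
$m\ge\lh(s_j)$ pad $(s_0,s_1)$ to length $m$ and then extend it to a member
$d_m$ of $D$. Let $h(m)$ be the largest entry of the $j$-th coordinate of
$d_m$. As $h\in N$, there is $m$ with $h(m)\le x(m)$. Since $x$ is
non-decreasing, $d_m$ is low. So we can meet all the dense sets of $N$ by an
increasing sequence of low conditions.
\end{proof}

Theorems \ref{cat} and \ref{unb} prove \ref{main}(A).

\begin{conclusion}
Let $\langle\bP_\alpha,\dot\bQ_\beta:\alpha\le\delta,\beta<\delta\rangle$ be a
countable support iteration. Assume that each $\bP_\beta$ forces that
$\dot\bQ_\beta$ is weakly nep and keeps the reals of $\V^{\bP_\beta}$
non-meagre. Then $\bP_\delta$ keeps the reals of $\V$ non-meagre. The same
holds with ``unbounded'' in place of ``non-meagre''.
\end{conclusion}

\begin{proof}
Use induction on the length. At successor steps apply \ref{cat} or \ref{unb} in
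$\V^{\bP_\beta}$ to the set of reals of $\V$. For limit steps, a countable
support iteration of proper forcing notions of limit length keeps the reals of
$\V$ non-meagre if all its proper initial segments do; this is a theorem of
Raghavan \cite{Ra}. The same statement for ``unbounded'' is
\cite[VI, 3.17(2)]{Shf}.
\end{proof}

\section{For measure one universe is not enough}

We work in the space $\Omega=\prod_{n<\omega}2^{n+1}$, whose $n$-th factor has
$2^{n+1}$ points, with the product $\mu$ of the uniform measures. This is the
Cantor space with its coordinates grouped into blocks. Let $\Seq$ be the tree
of finite initial segments of points of $\Omega$. For $r\in\Omega$ the set
\[H_r=\{x\in\Omega:x(n)=r(n)\mbox{ for infinitely many }n\}\]
is null by the Borel--Cantelli lemma. We shall add $r$ so that $H_r$ includes a
prescribed set.

\begin{definition}
Let $\cT$ be a family of subtrees of $\Seq$. We always count the cones
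$\{t\in\Seq:t\mbox{ is comparable with }s\}$ as members of $\cT$ and of
$\cT^M$.
\begin{enumerate}
\item A {\em scheme} is a $\vartriangleleft$--preserving map $\varphi$ from a
countable tree $\Sigma$ into $\Seq$. Its {\em body} $[\varphi]$ is the set of
points $\bigcup_n\varphi(z\rest n)$, where $z$ is a branch of $\Sigma$.
\item For $\sigma\in\Sigma$, let $T(\varphi,\sigma)$ be the tree of all initial
segments of the sequences $\varphi(\tau)$ with
$\sigma\trianglelefteq\tau\in\Sigma$. The scheme is {\em good} if every
$T(\varphi,\sigma)$ includes a member of $\cT$.
\item $\bP(\cT)$ consists of the (codes of) Borel subsets of $\Omega$ which
include the body of a good scheme. A smaller set is a stronger condition.
\end{enumerate}
\end{definition}

The identity on $\Seq$ is good, so $\Omega$ is a condition. The part of a good
scheme above a node is again a good scheme, after renaming the nodes. The
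statements ``$[\varphi]\subseteq B$'' and ``$B'\subseteq B$'' are $\Pi^1_1$, so
clause (a) of \ref{nep}(2) holds.

\begin{proposition}\label{ideal}
The Borel sets outside $\bP(\cT)$ form a $\sigma$--ideal.
\end{proposition}

\begin{proof}
Let $\varphi$ be a good scheme on $\Sigma$ with
$[\varphi]\subseteq\bigcup_nB_n$, where the $B_n$ are Borel. By the Baire
category theorem there are $n$, a node $\tau_0\in\Sigma$ and dense open sets
$U_1,U_2,\ldots$ of branches of $\Sigma$ such that every branch through
$\tau_0$ which lies in all $U_k$ is mapped into $B_n$. Let $\Sigma'$ consist of
the sequences $\langle\tau_1,\ldots,\tau_k\rangle$ such that
$\tau_0\vartriangleleft\tau_1\vartriangleleft\ldots\vartriangleleft\tau_k$ in
$\Sigma$ and, for $1\le l\le k$, all branches through $\tau_l$ lie in $U_l$.
Put $\varphi'(\langle\tau_1,\ldots,\tau_k\rangle)=\varphi(\tau_k)$. By density,
$T(\varphi',\langle\tau_1,\ldots,\tau_k\rangle)=T(\varphi,\tau_k)$. So
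$\varphi'$ is good, and $[\varphi']\subseteq B_n$.
\end{proof}

As for any quotient of the Borel sets by a $\sigma$--ideal \cite[\S2.1]{Za}, it
follows that $\bP=\bP(\cT)$ adds a point $\dot r$ such that an old Borel set
belongs to the generic filter if and only if it contains $\dot r$. This holds
in every candidate too. For a candidate $M$ let
\[g_r=\{B\in\bP^M:r\in B\},\qquad
\Gen(M)=\{r\in\Omega:g_r\mbox{ is a generic filter over }M\}.\]
Since $M$ is countable, $\Gen(M)$ is Borel.

\begin{lemma}\label{fusion}
Assume that $M$ is a candidate, $B\in\bP^M$, and $D_\sigma\in M$ is a dense
open subset of $\bP^M$ for each $\sigma\in{}^{\omega>}\omega$. Then there are a
scheme $\varphi$ on ${}^{\omega>}\omega$, conditions $B_\sigma\in D_\sigma$ and
trees $T_\sigma\in\cT$ such that:
\begin{enumerate}
\item[$(\alpha)$] $B\supseteq B_\sigma\supseteq B_{\sigma\conc j}$,
\item[$(\beta)$] $\langle\varphi(\sigma\conc j):j<\omega\rangle$ lists the
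nodes of $T_\sigma$ longer than $\varphi(\sigma)$; in particular $\varphi$ is
good,
\item[$(\gamma)$] for each $z\in\baire$, the point $\bigcup_n\varphi(z\rest n)$
belongs to $\Gen(M)$ and to every $B_{z\rest n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
List the dense open subsets of $\bP^M$ in $M$ as
$\langle D^n:n<\omega\rangle$. We arrange that
$B_\sigma\in D_\sigma\cap D^{\lh(\sigma)}$ and
$B_\sigma\subseteq[\varphi(\sigma)]$. Start with $\varphi(\emptyset)=\emptyset$
and a suitable $B_\emptyset\subseteq B$.

Given $B_\sigma$, choose in $M$ a good scheme $\psi$ with
$[\psi]\subseteq B_\sigma$ and a tree $T_\sigma\in\cT^M$ included in
$T(\psi,\emptyset)$. For every $s\in T_\sigma$, a part of $\psi$ witnesses that
$B_\sigma\cap[s]\in\bP^M$. In particular the nodes of $T_\sigma$ longer than
$\varphi(\sigma)$ extend $\varphi(\sigma)$. List them as
$\varphi(\sigma\conc j)$, $j<\omega$, and choose
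$B_{\sigma\conc j}\subseteq B_\sigma\cap[\varphi(\sigma\conc j)]$ in the two
required dense sets.

For each $z$, the conditions $B_{z\rest n}$ generate a generic filter over $M$.
Its generic point lies in every $B_{z\rest n}$, so it equals
$\bigcup_n\varphi(z\rest n)$.
\end{proof}

\begin{proposition}\label{isnep}
For every family $\cT$ the forcing notion $\bP(\cT)$ is nep. If $\cT$ is
defined in each model by a fixed $\Sigma^1_2$ formula, no parameter is needed.
\end{proposition}

\begin{proof}
Let $B\in\bP^M$. By \ref{fusion}, $B\cap\Gen(M)$ is a condition. It forces
$\dot r\in\Gen(M)$, and $\dot G\cap\bP^M=g_{\dot r}$. For the second statement,
upward absoluteness of $\Sigma^1_2$ formulas gives $\cT^M\subseteq\cT$.
\end{proof}

This proof works in any universe. So $\bP(\cT)$, reinterpreted with the same
parameter or formula, is nep in every forcing extension as well.

\begin{definition}\
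\begin{enumerate}
\item A tree $T\subseteq\Seq$ {\em hits} $x\in\Omega$ if, for every $m$, every
node of $T$ has an extension in $T$ which agrees with $x$ at some coordinate
$n\ge m$.
\item For $X\subseteq\Omega$, let $\cT_X$ be the family of all trees which hit
every member of $X$.
\item We consider the following familiar covering property of $X$:
\begin{enumerate}
\item[$(\circledast)$] if $E\subseteq\Omega\times\Omega$ is Borel and all its
vertical sections $E_x$ are null, then $\bigcup_{x\in X}E_x\neq\Omega$.
\end{enumerate}
\end{enumerate}
\end{definition}

\begin{theorem}\label{kill}
Assume that $\emptyset\ne X\subseteq\Omega$ and $\bP=\bP(\cT_X)$. Then:
\begin{enumerate}
\item[$(\alpha)$] $\bP$ forces that $X\subseteq H_{\dot r}$, so it makes $X$
null,
\item[$(\beta)$] if $X$ satisfies $(\circledast)$, then $\bP$ forces that
$\Omega\cap\V$ is not null.
\end{enumerate}
\end{theorem}

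\begin{proof}
{\bf Clause $(\alpha)$}:\quad Let $x\in X$ and $m<\omega$, and put
$F=\{r:r(n)\ne x(n)\mbox{ for all }n\ge m\}$. If $[\varphi]\subseteq F$, then
no node of $T(\varphi,\emptyset)$ agrees with $x$ at a coordinate $n\ge m$, so
$\varphi$ is not good. Hence $F\notin\bP$, and $\dot r$ is forced to lie
outside $F$.
\medskip

\noindent{\bf Clause $(\beta)$}:\quad Let $B$ force that $\dot A$ is null.
There are names $\dot C_m$ for clopen sets such that $B$ forces
$\mu(\dot C_m)\le2^{-m}$ and that each point of $\dot A$ lies in infinitely
many $\dot C_m$. We shall find $y\in\Omega$ and a condition $B'\subseteq B$
forcing $y\notin\dot A$.

Fix an injection $\sigma\mapsto m_\sigma$ from ${}^{\omega>}\omega$ to $\omega$
with $m_\sigma<m_{\sigma\conc j}$. Let $M=\bar N$, where $N$ contains all these
objects, so $\bP^M=\bP\cap N$. Apply \ref{fusion}, with $D_\sigma$ the set of
conditions deciding $\dot C_m$ for all $m<m_\sigma$. Let $Y_{\sigma\conc j}$ be
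the union of the values which $B_{\sigma\conc j}$ gives to the $\dot C_m$ with
$m_\sigma\le m<m_{\sigma\conc j}$. Then
\[\mu(Y_{\sigma\conc j})\le2^{1-m_\sigma}\qquad\mbox{and}\qquad
\sum_\sigma2^{1-m_\sigma}<\infty.\]

For $x\in\Omega$, let $j(\sigma,x)$ be the least $j$, if there is one, such
that $\varphi(\sigma\conc j)$ agrees with $x$ at some coordinate
$n\ge\lh(\sigma)$. For $x\in X$ it always exists, because $T_\sigma$ hits $x$.
Call $\sigma$ {\em bad for $(x,y)$} if $j(\sigma,x)$ exists and
$y\in Y_{\sigma\conc j(\sigma,x)}$. The set
\[E=\{(x,y):\mbox{infinitely many $\sigma$ are bad for }(x,y)\}\]
is Borel, and each $E_x$ is null by the Borel--Cantelli lemma. By
$(\circledast)$ we can fix $y$ such that, for every $x\in X$, only finitely
many nodes are bad for $(x,y)$.

Fix $x_0\in X$ and a node $\sigma_0$ longer than all nodes bad for $(x_0,y)$.
Let
\[\Sigma'=\{\sigma\trianglerighteq\sigma_0:\ y\notin Y_\tau\mbox{ whenever }
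\sigma_0\vartriangleleft\tau\trianglelefteq\sigma\}.\]
If $\sigma\in\Sigma'$ then $\sigma\conc j(\sigma,x_0)\in\Sigma'$. So $\Sigma'$
has no maximal nodes, and $\varphi'=\varphi\rest\Sigma'$ is a scheme with root
$\sigma_0$.

This scheme is good. [Why? Let $x\in X$, $\sigma\in\Sigma'$ and $m<\omega$.
Extend $\sigma$ in $\Sigma'$ to a node $\tau$ of length at least $m$ which is
longer than all nodes bad for $(x,y)$. Then $\tau\conc j(\tau,x)\in\Sigma'$,
and its image agrees with $x$ at a coordinate $n\ge m$. Hence every tree
$T(\varphi',\sigma)$ hits every $x\in X$, and so itself belongs to $\cT_X$.]

Let $B'$ be the set of $r\in B\cap\Gen(M)$ such that, for every
$m\ge m_{\sigma_0}$, the value which $g_r$ gives to $\dot C_m$ does not contain
$y$. This set is Borel. It includes $[\varphi']$ by \ref{fusion}$(\gamma)$ and
the definition of $\Sigma'$, so it is a condition. It forces $\dot r\in B'$,
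and $\dot G\cap N=g_{\dot r}$. By elementarity it therefore forces
$y\notin\dot C_m$ for all $m\ge m_{\sigma_0}$. So $B'\forces y\notin\dot A$.
\end{proof}

\begin{proposition}\label{sets}\
\begin{enumerate}
\item Under {\rm CH} there is a non-null $X$ satisfying $(\circledast)$.
\item If $\V=\bL$, then $X$ can be chosen so that $\cT_X$ is $\Sigma^1_2$
without parameters.
\item After forcing with the measure algebra on ${}^{J}2$, where $J$ is
uncountable, the set $X=\Omega\cap\V$ satisfies $(\circledast)$.
\end{enumerate}
\end{proposition}

\begin{proof}
1)\quad List as $\langle(K_\alpha,A_\alpha,E^\alpha):\alpha<\omega_1\rangle$
all triples consisting of a compact set of positive measure, a Borel null set,
and a Borel subset of $\Omega\times\Omega$ with null vertical sections. At
stage $\alpha$, use Fubini's theorem to choose $y_\alpha$ such that
\[Z_\alpha=\{x:(x,y_\alpha)\in E^\alpha\}\]
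is null and contains no $x_\beta$ with $\beta<\alpha$. Then choose
$x_\alpha\in K_\alpha\setminus\bigcup_{\beta\le\alpha}(A_\beta\cup Z_\beta)$.
The set $X=\{x_\alpha:\alpha<\omega_1\}$ meets every compact set of positive
measure, so it is not null. It is disjoint from $Z_\alpha$, so $y_\alpha$
witnesses $(\circledast)$ for $E^\alpha$.
\smallskip

\noindent 2)\quad List the codes of the triples in the canonical order of
$\bL$, and always make the least choice. The recursion is then
$\Sigma_1$--definable over $\bL_{\omega_1}$. For a tree $T$, let $W(T)$ be the
Borel set of points which $T$ does not hit. If $W(T)$ is disjoint from $X$ then
it is null. Also $x_\beta\notin A_\alpha$ for $\beta\ge\alpha$. Hence
\[T\in\cT_X\iff(\exists\alpha<\omega_1)\,\big[W(T)\subseteq A_\alpha\ \&\
(\forall\beta<\alpha)\ x_\beta\notin W(T)\big].\]
This is $\Sigma_1$ over $\bL_{\omega_1}=\cH(\aleph_1)$, and so it is
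$\Sigma^1_2$.
\smallskip

\noindent 3)\quad A given $E$ is coded in the extension $\V'$ generated by
countably many coordinates. The remaining coordinates give a real $y$ which is
random over $\V'$. It avoids $E_x$ for every $x\in\V$.
\end{proof}

\begin{conclusion}
Theorem \ref{main}{\rm (B)} holds.
\end{conclusion}

\begin{proof}
The statements about $\bL$ and CH follow from \ref{isnep}, \ref{kill} and
\ref{sets}(1),(2). For the last one, let $\bP_0$ be the measure algebra on
${}^{J}2$ with $J=\can$. A condition is given by a sequence of indices and a
Borel code, so $\bP_0$ is Souslin c.c.c.\ and hence nep \cite{JS}. It preserves
outer measure. Let $\dot\bP_1$ name $\bP(\cT_X)$ for $X=\Omega\cap\V$. By
\ref{sets}(3) and \ref{kill}, it keeps the reals of $\V^{\bP_0}$ non-null and
makes the reals of $\V$ null.
\end{proof}

\section{Souslin forcing notions behave better}

\begin{convention}
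$\bQ$ is a Souslin c.c.c.\ forcing notion, and $\dot\eta$ is a hereditarily
countable name for a member of $\baire$ which generates its completion. The
ideal $I$ is generated by the Borel sets $A$ such that
$\forces_\bQ\dot\eta\notin A$. A set is {\em $I$--measurable} if it differs
from a Borel set by a member of $I$.
\end{convention}

We use the following standard facts (see \cite{JS}, \cite[\S\S2,3]{Ke06}). The
forcing notion $\bQ$ stays Souslin c.c.c.\ in every forcing extension, and $I$
is a c.c.c.\ $\sigma$--ideal. The statement ``$A\in I$'' is
${\boldsymbol\Delta}^1_2$ in the Borel code $A$, absolutely. Every real of a
$\bQ$--extension is the value at $\dot\eta$ of an old Borel function. Finally,
analytic sets are measurable with respect to any c.c.c.\ $\sigma$--ideal
generated by Borel sets (Marczewski; see \cite[29.13]{Kec}).

For $p\in\bP$ and a $\bP$--name $\dot A$ for a Borel set, let
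\[Z(p,\dot A)=\{x\in\baire:\mbox{some $q\ge p$ forces }x\notin\dot A\}.\]

\begin{proposition}\label{meas}
Assume that $X\notin I$, $p\forces X\subseteq\dot A\in I$, and $Z(p,\dot A)$ is
$I$--measurable. Then $\bP$ does not preserve a little.
\end{proposition}

\begin{proof}
The complement of $Z(p,\dot A)$ is $I$--measurable and includes $X$. So it
includes a Borel set $B\notin I$, and $p\forces B\cap\V\subseteq\dot A$.
\end{proof}

\begin{lemma}\label{closed}
Assume that $\bP$ is Souslin, $\dot f$ is read above $p$, and
$W\subseteq\baire\times\baire$ is closed. Then the set
$\{(q,w):q\ge p\ \&\ q\forces(\dot f,w)\in W\}$ is analytic, uniformly in the
reading.
\end{lemma}

\begin{proof}
Let $S$ be the tree of $W$. A condition $q\ge p$ forces $(\dot f,w)\in W$ if
and only if, for every $k$, it is incompatible with every $a\in A_k$ such that
$(v_k(a),w\rest k)\notin S$.
\end{proof}

\begin{theorem}\label{souslin}
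Assume that $\bP$ is Souslin and proper, that it preserves a little, and that
one of the following holds:
\begin{enumerate}
\item[(a)] $\bP$ is $\baire$--bounding,
\item[(b)] $\bQ$ is $\baire$--bounding,
\item[(c)] some condition of $\bQ$ forces that there is a dominating real.
\end{enumerate}
Then $\bP$ preserves much.
\end{theorem}

\begin{proof}
Suppose that $X\notin I$ and $p\forces X\subseteq\dot A\in I$, where $\dot A$
names a Borel set. By \ref{meas} it suffices to make $Z(p,\dot A)$ analytic,
after increasing $p$ and $\dot A$.
\medskip

\noindent{\bf Case (a)}:\quad Using a universal analytic set, take a closed set
$F$ and a name $\dot f$ such that $p$ forces: $x\notin\dot A$ if and only if
$(\exists w)\,(\dot f,x,w)\in F$. We may assume that $\dot f$ is read above
$p$. By compactness the set
\[W=\{(f,x,h):(f,x,w)\in F\mbox{ for some $w\le h$ pointwise}\}\]
is closed. As $\bP$ is bounding, $x\in Z(p,\dot A)$ if and only if there are
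$h\in\baire$ and $q\ge p$ with $q\forces(\dot f,x,h)\in W$. Apply \ref{closed}.
\medskip

\noindent{\bf Case (b)}:\quad First, $\bQ$ is still bounding in $\V^\bP$. [Why?
It fails to be bounding if and only if there are a condition $q$ and a reading
above $q$ of a name $\dot e$ such that no $q'\ge q$ forces $\dot e\le h$
pointwise for any $h$. Predensity of a countable set is $\bPi^1_1$, and so is
the last clause, by \ref{closed}. Thus the failure is $\bSig^1_2$, and
Shoenfield's theorem applies.]

Work in $\V^\bP$. Every Borel set $B\notin I$ includes a compact set outside
$I$. To see this, write $B$ as the projection of a closed set, and find a
condition forcing that $\dot\eta\in B$ and that $\dot\eta$ and a witness are
bounded by a fixed function. By the c.c.c., the complement of a Borel set in
$I$ therefore includes a $\sigma$--compact set whose complement is in $I$. So
every member of $I$ is included in a $G_\delta$ member of $I$.

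Hence we may assume that $\dot A$ names a $G_\delta$ set. Using a universal
$G_\delta$ set, take closed sets $W_n$ and a name $\dot f$ such that $p$
forces: $x\notin\dot A$ if and only if $(\exists n)\,(\dot f,x)\in W_n$. Again
let $\dot f$ be read above $p$. Then $x\in Z(p,\dot A)$ if and only if there
are $n$ and $q\ge p$ with $q\forces(\dot f,x)\in W_n$. Apply \ref{closed}.
\medskip

\noindent{\bf Case (c)}:\quad There are a Borel set $B\notin I$ and a Borel
function $d$ such that
\[(\forall h\in\baire)\quad\{x\in B:h\not\le^*d(x)\}\in I.\]
This statement is $\bPi^1_2$, so it holds in $\V^\bP$. If $h\in\V^\bP$ is
dominated by no old function, then the displayed set includes $B\cap\V$. Since
$\bP$ preserves a little, there is no such $h$, and case (a) applies.
\end{proof}

This proves \ref{main}(C). The same reduction shows that the parameter-free
example of \S3 needs some assumption on the universe.

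\begin{proposition}\label{sigma12}
Assume that $\bP$ is nep with a real parameter and that every $\bSig^1_2$ set
is $I$--measurable. If $\bP$ preserves a little, then it preserves much.
\end{proposition}

\begin{proof}
Take $p$, $\dot A$, $F$ and $\dot f$ as in case (a) above. Then
$x\in Z(p,\dot A)$ if and only if there is a candidate $M$, containing $x$, $p$
and the reading, such that in $M$ some $q\ge p$ forces
\[f^H\in\baire\ \&\ (\exists w)\,(f^H,x,w)\in F,\]
where $H$ is the generic filter. For one direction, collapse an elementary
submodel. For the other, extend $q$ to a condition generic over $M$; it forces
that $f^{\dot G\cap\bP^M}=\dot f$, and hence that $x\notin\dot A$. So
$Z(p,\dot A)$ is $\bSig^1_2$, and \ref{meas} applies.
\end{proof}

\begin{conclusion}\label{indep}
The statement ``every forcing notion which is nep with a real parameter and
keeps the old reals non-null preserves every non-null set'' is independent of
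$\ZFC$.
\end{conclusion}

\begin{proof}
It fails in $\bL$ by \S3. Under ${\rm MA}+\neg{\rm CH}$ all $\bSig^1_2$ sets
are Lebesgue measurable \cite{MS}, so it holds by \ref{sigma12}.
\end{proof}

\section{Open problems}

\begin{problem}
Is the answer to Question \ref{q} positive for all Souslin proper $\bP$ and all
Souslin c.c.c.\ ideals? The ideal of eventually different forcing is covered by
neither \ref{cat} nor \ref{souslin}.
\end{problem}

\begin{problem}
Let $\bP$ be nep and keep the old reals non-meagre. Let
$N\prec(\cH(\chi),\in)$ be countable, with $\bP\in N$ and $p\in\bP\cap N$, and
let $c$ be Cohen over $N$. Must some $(N,\bP)$--generic $q\ge p$ force that $c$
is Cohen over $N[\dot G]$?
\end{problem}

\begin{problem}\
\begin{enumerate}
\item Is the statement in \ref{indep} equivalent to the Lebesgue measurability
of all $\bSig^1_2$ sets?
\item If arbitrary parameters are allowed, does ZFC alone give a nep forcing
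notion which keeps the old reals non-null and makes some non-null set null?
\end{enumerate}
\end{problem}

\begin{thebibliography}{Sh630}

\bibitem[JS]{JS} H.~Judah and S.~Shelah, Souslin forcing, {\em J. Symbolic
Logic} 53 (1988), 1188--1207.

\bibitem[Kec]{Kec} A.~S.~Kechris, {\em Classical Descriptive Set Theory},
Springer, 1995.

\bibitem[Ke06]{Ke06} J.~Kellner, Preserving non-null with Suslin$^+$ forcings,
{\em Arch. Math. Logic} 45 (2006); arXiv:math/0211385.

\bibitem[Ke09]{Ke09} J.~Kellner, Non elementary proper forcing,
arXiv:0910.2132.

\bibitem[KS]{KS} J.~Kellner and S.~Shelah, Preserving preservation, {\em J.
Symbolic Logic} 70 (2005), 914--945.

\bibitem[MS]{MS} D.~A.~Martin and R.~M.~Solovay, Internal Cohen extensions,
{\em Ann. Math. Logic} 2 (1970), 143--178.

\bibitem[Ra]{Ra} D.~Raghavan, Maximal almost disjoint families of functions,
{\em Fund. Math.} 204 (2009).

\bibitem[Sc]{Sc} J.~Schilhan, Universal domination and idealized forcing,
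arXiv:2608.18964.

\bibitem[Sch]{Sch} C.~Schlindwein, Understanding preservation theorems, II,
arXiv:1001.0922.

\bibitem[Sh630]{Sh630} S.~Shelah, Properness without elementaricity, {\em J.
Appl. Anal.} 10 (2004). Our numbering follows arXiv:math/9712283.

\bibitem[Shf]{Shf} S.~Shelah, {\em Proper and Improper Forcing}, second
edition, Springer, 1998.

\bibitem[Za]{Za} J.~Zapletal, {\em Forcing Idealized}, Cambridge University
Press, 2008.

\end{thebibliography}

\end{document}
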